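\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,esint}

\newcommand\Tm{T_{max}}
\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\def\bOmega{\overline \Omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Critical regularity for diffusion-driven blowup]
{The critical regularity for diffusion-driven blowup in reaction-diffusion-ODE systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Marciniak-Czochra, Karch, Suzuki and Zienkiewicz showed that the system
$u_t=-au+u^pf(v)$, $v_t=\Delta v-bv-u^pf(v)+\kappa$ has solutions which blow up at a
sufficiently sharp cusp of the initial datum. We determine how regular such a datum can be.
If $f$ vanishes at zero to order $q\geq 1$, then the critical H\"older exponent in a bounded
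domain of $\R^n$ is
$$\alpha_*=\min\Big\{n(p-1),\ \frac{2q(p-1)}{p+q-1}\Big\}.$$
For every $\alpha<\alpha_*$, some data of class $C^\alpha$ lead to blowup. For
$\alpha_*<\alpha\leq 2$, all nonnegative data of this class which are compatible with the
Neumann condition give global solutions. We also settle the case $\alpha=\alpha_*\leq 2$ in the
H\"older--Zygmund scale. Neither monotonicity nor convexity of $f$ is required.

\medskip

{\bf Keywords:} reaction-diffusion-ODE systems; blowup; global existence; critical regularity.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Turing \cite{T52}, the emergence of biological and chemical patterns has often
been explained by the interaction of a slowly diffusing activator with a second, faster substance.
If the activator does not move at all, its equation becomes an ordinary differential equation (ODE).
Regular stationary patterns are then typically unstable \cite{MKS17}, and solutions may become
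unbounded in a finite time. An ODE has no smoothing effect, so the fate of a solution
may depend on the regularity of its initial datum. Our purpose is to describe this dependence exactly.

We study the problem
\begin{align}
u_t&=-au+u^pf(v) &&\text{for}\quad x\in\bOmega,\ t>0,\label{eq1}\\
v_t&=\Delta v-bv-u^pf(v)+\kappa &&\text{for}\quad x\in\Omega,\ t>0,\label{eq2}\\
\partial_\nu v&=0 &&\text{for}\quad x\in\partial\Omega,\ t>0,\label{N}\\
u(x,0)&=u_0(x),\quad v(x,0)=v_0(x) &&\text{for}\quad x\in\bOmega,\label{ini}
\end{align}
in a bounded domain $\Omega\subset\R^n$ with a smooth boundary, where $p>1$ and $a,b,\kappa>0$.
The nonlinearity has the form
\begin{equation}\label{as:f}
f(v)=v^qg(v),\qquad q\in[1,\infty),\qquad g\in C^\infty([0,\infty)),\qquad g>0.
\end{equation}
This covers all powers $v^q$, as well as every smooth $f$ which is positive on $(0,\infty)$ and has
a zero of finite order at the origin. Nonnegative continuous data generate a unique nonnegative
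solution on a maximal interval $[0,\Tm)$. The function $v$ is bounded, and $u$ is unbounded if
$\Tm<\infty$, see \cite[Sec.~3]{MKSZ16}.

If a diffusion is added to equation \eqref{eq1}, all nonnegative solutions are global
\cite{M83,HMP87}. In contrast, Marciniak-Czochra, Karch, Suzuki and Zienkiewicz
\cite[Thm.~3.1]{MKSZ16} proved that a solution of \eqref{eq1}--\eqref{ini} blows up if $v_0$ is a
suitable constant and $u_0$ has a high and narrow cusp of a certain order $\alpha\in(0,1)$.
Their exponent $\alpha$ comes from a H\"older estimate and is not explicit. It is also subject to
the restrictions $\alpha<2(p-1)/p$ for $n\geq2$ and $\alpha<(p-1)/p$ for $n=1$. That theorem leaves
open which exponents are possible, and whether a cusp is needed at all.

To measure regularity, we use the Neumann heat semigroup $P_\sigma=e^{\sigma\Delta}$. For
$0<\alpha\leq 2$, let
$$
X^\alpha=\big\{\phi\in C(\bOmega):\ \|P_\sigma\phi-\phi\|_\infty=O(\sigma^{\alpha/2})
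\ \text{as}\ \sigma\to0\big\},
$$
and let $X^\alpha_0$ be defined with $o$ in place of $O$. This is the H\"older--Zygmund scale of the
Neumann problem. By \cite[Thm.~3.1.30]{L95},
$$
X^\alpha=C^\alpha(\bOmega)\quad(0<\alpha<1),\qquad
X^\alpha=\{\phi\in C^\alpha(\bOmega):\partial_\nu\phi=0\}\quad(1<\alpha<2).
$$
The Zygmund class $X^1$ contains all Lipschitz functions. Functions with $\partial_\nu\phi=0$
belong to $X_0^1$ if they are of class $C^1$, and to $X^2$ if they are of class $C^{1,1}$.

\begin{theorem}\label{thm:main}
Let $f$ satisfy \eqref{as:f}, let $0<\alpha\leq2$, and put
\begin{equation}\label{alpha*}
\alpha_*=\min\Big\{n(p-1),\ \frac{2q(p-1)}{p+q-1}\Big\}.
\end{equation}
There exist nonnegative $u_0,v_0\in X^\alpha$ for which the solution of
\eqref{eq1}--\eqref{ini} blows up in a finite time if and only if
$$
\alpha<\alpha_*\qquad\text{or}\qquad \big(\alpha=\alpha_*,\quad q=1,\quad np>2\big).
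$$
\end{theorem}

The two implications follow from the more precise Theorems \ref{thm:global} and \ref{thm:blowup}.
These theorems give, in particular, the following picture.

\begin{itemize}
\item If $f'(0)>0$, then $\alpha_*<2$. Hence $C^2$ data satisfying the Neumann condition never lead to blowup,
however large $p$ and $n$ are.

\item For the Gray--Scott nonlinearity $u^2v$, we have $\alpha_*=1$, and all $C^1$ data satisfying the Neumann
condition give global solutions. Lipschitz data cannot lead to blowup on an interval, but they can in a ball of any
dimension $n\geq2$ (Remark \ref{rem:Lip}).

\item Blowup from $C^2$ data satisfying the Neumann condition occurs if and only if
$(p-2)(q-1)>1$ and $n(p-1)>2$.
\end{itemize}

\begin{rem}[Related work]
Early examples of blowup caused by the diffusion of only one component are due to Morgan \cite{M90} and to Guedda
and Kirane \cite{GK98}. Results similar to that of \cite{MKSZ16} were obtained for
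activator-inhibitor systems in \cite{KSZ16}, and for a nonlocal shadow system in an appendix of
\cite{MHKS18}. A recent discussion of diffusion-induced blowup, with further references, is given in \cite{QS26}.
\qed
\end{rem}

\begin{rem}[Methods]
As in \cite{MKSZ16}, we start by integrating equation \eqref{eq1} explicitly. The proof there rests on a
positive lower bound for $v$. Lemma \ref{lem:vanish} shows that no such bound is available at a blowup point once
$\alpha\geq 2(p-1)/p$. For global existence, we show that a time integral of $f(v)$ is almost subharmonic.
Integration in time is Duvaut's device for the Stefan problem \cite{D73}, and our use of mean values
imitates the growth estimates for the obstacle problem \cite{C98}. For blowup, we prescribe the solution at the
singular time, an idea familiar from dispersive equations, see {\it e.g.} \cite{Me90}.
Here only the ODE is solved backward, while the parabolic equation is solved forward.
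\qed
\end{rem}

\begin{rem}[Scope]
The theorem in \cite{MKSZ16} needs only $f\in C^1$ and gives an explicit sufficient condition on $u_0$, whereas our data
come from a fixed point argument. Some assumption like \eqref{as:f} is unavoidable for a sharp result, because the
threshold depends on $q$. If $\alpha_*>2$, we obtain blowup in $C^\alpha$ for all $\alpha<\alpha_*$, but we make no claim
about still smoother data. We also do not claim that global solutions stay bounded as $t\to\infty$.
\qed
\end{rem}

Throughout the paper,
$$
m=\frac1{p-1},\qquad \alpha_1=\frac{2}{1+m}=\frac{2(p-1)}p,\qquad\text{so that}\qquad
\alpha_*=\min\Big\{\frac nm,\ \frac{2}{m+1/q}\Big\}.
$$
We write $B_r(x)=\{y\in\bOmega:|y-x|\leq r\}$ and denote mean values by $\fint$. Positive constants $c$ and $C$ may
change from line to line and do not depend on points, times or radii.

\section{Global-in-time solutions for regular initial data}\label{sec:global}

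\begin{theorem}\label{thm:global}
Assume that $\alpha_*\leq2$. Let $u_0\in X^{\alpha_*}$ be nonnegative, and let $v_0$ be nonnegative and H\"older
continuous. If $q=1$ and $np>2$, assume in addition that $u_0\in X_0^{\alpha_*}$. Then $\Tm=\infty$.
\end{theorem}

We first list the linear estimates which will be needed. For $\sigma$ in a bounded interval, the kernel $G$ of
$P_\sigma$ satisfies
\begin{equation}\label{kernel}
G\geq c\sigma^{-n/2}e^{-C|x-y|^2/\sigma},\qquad
G+\sqrt\sigma\,|\nabla_xG|\leq C\sigma^{-n/2}e^{-c|x-y|^2/\sigma},
\end{equation}
see {\it e.g.} \cite{W97}; the gradient bound follows from the upper bound and \eqref{grad} below.
Thus, for $\phi\geq0$ and $0<r\leq1$,
\begin{equation}\label{means}
c\fint_{B_{2r}(x)}\phi\leq P_\sigma\phi(x)\leq C\sup_y\fint_{B_r(y)}\phi
\qquad\text{if}\quad r^2/2\leq\sigma\leq2r^2.
\end{equation}
Differential equations and inequalities are understood weakly, with test functions which need not vanish on
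$\partial\Omega$, so they include the Neumann condition. In particular,
\begin{equation}\label{submean}
\Delta z\geq\phi\ \text{ in }\Omega\qquad\text{implies}\qquad P_\sigma z-z\geq\int_0^\sigma P_s\phi\,ds.
\end{equation}

Let $0<\vartheta<1$ and $\Gamma\geq 0$. If $|z_t-\Delta z|\leq\Gamma$ in $Q=B_r(x)\times(t-r^2,t]$, then
\begin{equation}\label{grad}
r\sup_{B_{\vartheta r}(x)}|\nabla z(t)|\leq C_\vartheta\Big(\fint_Q|z|+\Gamma r^2\Big).
\end{equation}
If $z$ is continuous and $\Delta z\geq-\Gamma$ in $B_r(x)$, then
\begin{equation}\label{locmax}
\sup_{B_{\vartheta r}(x)}z\leq C_\vartheta\Big(\fint_{B_r(x)}z_++\Gamma r^2\Big).
\end{equation}
If $z\geq0$ is continuous and $\Delta z\leq\Gamma$ in $B_r(x)$, then the weak Harnack inequality gives
\begin{equation}\label{harnack}
\big|\{y\in B_r(x):\ z(y)\leq C(z(x)+\Gamma r^2)\}\big|\geq cr^n.
\end{equation}
For these three facts, see \cite{LSU} and \cite[Thms.~8.17, 8.18]{GT}. Near the boundary, they follow from the interior
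versions by even reflection in normal coordinates.

Finally, $X^\alpha$ and $X_0^\alpha$ are preserved by composition with a smooth function $\Phi$. Indeed,
$$
|P_\sigma\Phi(\phi)-\Phi(\phi)|(x)\leq C|P_\sigma\phi-\phi|(x)+CP_\sigma\big[(\phi-\phi(x))^2\big](x).
$$
By the H\"older or Lipschitz continuity of $\phi$, the last term is $o(\sigma^{\alpha/2})$ if $\alpha<2$, and $O(\sigma)$ if $\alpha=2$.

\medskip

In the rest of this section, $(u,v)$ is a solution with nonnegative H\"older continuous data, and we suppose that
$T=\Tm<\infty$. For $t>0$, the function $v$ is a positive classical solution of \eqref{eq2}. Put
$h(t)=(p-1)e^{-(p-1)at}$ and
\begin{equation}\label{notation}
\mu=u^pf(v),\quad U=e^{at}u,\quad F(t)=\int_0^thf(v)\,ds,\quad E(t)=\int_0^t|\nabla v|^2\,ds.
\end{equation}
Then $U_t=e^{at}\mu\geq0$, and $U^{1-p}=u_0^{1-p}-F$ wherever $u_0>0$.
Since $v_0$ is H\"older continuous, $\|\nabla v(t)\|_\infty^2$ is integrable near $t=0$, so $E(t)$ is bounded for each
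$t<T$. Testing \eqref{eq2} with $1$ and with $v$, we see that the monotone limits at time $T$ satisfy
\begin{equation}\label{L1}
U(T),\ E(T)\in L^1(\Omega).
\end{equation}

Let $C_0=\sup hf(v)$. To allow zeros of $u_0$, choose $\Phi\in C^\infty([0,\infty))$ such that $\Phi(\xi)=\xi^{1-p}$ if
$\xi^{1-p}\leq1+C_0T$, and $\Phi(\xi)\geq1+C_0T$ otherwise. Define
$$
w_0=\Phi(u_0),\qquad w=w_0-F.
$$
Then $w>0$ for $t<T$, and
\begin{equation}\label{wU}
-C_0\leq w_t\leq0,\qquad U=w^{-m}\ \text{ where }w<1,\qquad U\leq1\ \text{ where }w\geq1.
\end{equation}
Hence $w$ extends continuously to $\bOmega\times[0,T]$, and the blowup set
$$
S=\{x\in\bOmega:\ w(x,T)=0\}
$$
is not empty. By \eqref{wU} and \eqref{grad}, both $\mu$ and $\nabla v$ are bounded near each point of
$\bOmega\times(0,T]$ outside $S\times\{T\}$.

\begin{lemma}\label{lem:basic}
For $0\leq t_1\leq t_2<T$, we have
\begin{equation}\label{basic}
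\Delta\big(F(t_2)-F(t_1)\big)\geq-C+\int_{t_1}^{t_2}h\Big(f'(v)\mu+\min\{f''(v),0\}|\nabla v|^2\Big)ds.
\end{equation}
In particular,
\begin{equation}\label{crude}
\Delta F(t)\geq-C\big(1+U(t)+E(t)\big).
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq2} gives
\begin{equation}\label{identity}
\Delta f(v)=\partial_tf(v)+f'(v)(\mu+bv-\kappa)+f''(v)|\nabla v|^2.
\end{equation}
We multiply by $h$ and integrate in time, treating the first term by parts. On the range of $v$, the function $f'$ is bounded
and $f''$ is bounded from below. Since $\int_0^t\mu\,ds\leq U(t)$, both inequalities follow.
\end{proof}

The integrand in \eqref{basic} has no sign in general. The next two lemmas show that only small values of $v$ matter.

\begin{lemma}\label{lem:lebesgue}
Let $x_0\in\bOmega$ and suppose that $v_*=\limsup_{(x,t)\to(x_0,T)}v(x,t)>0$. Then, as $t\uparrow T$ and $r\to0$,
\begin{gather}
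v(x_0,t)\to v_*,\qquad \fint_{B_r(x_0)}|v(t-r^2)-v_*|\to0,\label{leb1}\\
\int_{t-2r^2}^{t-r^2}\fint_{B_r(x_0)}\mu\to0.\label{leb2}
\end{gather}
\end{lemma}

\begin{proof}
Since $v_t-\Delta v\leq\kappa$, we have
\begin{equation}\label{subcal}
v(x,t)\leq P_{t-s}v(s)(x)+\kappa(t-s)\qquad\text{for}\quad s<t<T.
\end{equation}
In particular, $v_*\leq P_\sigma v(T-\sigma)(x_0)+\kappa\sigma$. On the other hand, by the definition of $v_*$,
\begin{equation}\label{pospart}
P_\sigma(v(s)-v_*)_+(x_0)\to0\qquad\text{as}\quad s\uparrow T,\ \sigma\to0.
\end{equation}
Using $|\xi|=2\xi_+-\xi$, we conclude that
\begin{equation}\label{lebT}
P_\sigma|v(T-\sigma)-v_*|(x_0)\to0\qquad\text{as}\quad\sigma\to0.
\end{equation}

Now we compare $v$ with its translate in time. Fix $t<T$, let $\tau=T-t$, and define
$$
Z(x,s)=Kv(x,s+\tau)-v(x,s)-Kv_*/2\qquad\text{for}\quad 0<s<t.
$$
Where $Z>0$, we have $v(x,s+\tau)>v_*/2$. Moreover, $u(x,s)\leq e^{aT}u(x,s+\tau)$ everywhere. Thus we can fix $K\geq2$,
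independently of $t$, so that $\mu(x,s)\leq K\mu(x,s+\tau)$ where $Z>0$. It follows that
$(\partial_s-\Delta)Z_+\leq C$. We apply the comparison principle from time $t-\sigma$ and take the upper limit as
$(x,s)\to(x_0,t)$. This yields
$$
Kv_*/2-v(x_0,t)\leq P_\sigma\big(Kv(T-\sigma)-v(t-\sigma)-Kv_*/2\big)_+(x_0)+C\sigma.
$$
Let $t\uparrow T$ and then $\sigma\to0$. By \eqref{lebT}, the right-hand side tends to $Kv_*/2-v_*$.
This proves the first limit in \eqref{leb1}.

By \eqref{subcal},
$$
P_{r^2}|v(t-r^2)-v_*|(x_0)\leq2P_{r^2}(v(t-r^2)-v_*)_+(x_0)+v_*-v(x_0,t)+\kappa r^2,
$$
and by the Duhamel formula,
$$
\int_0^{2r^2}P_\sigma\mu(t-\sigma)(x_0)\,d\sigma\leq P_{2r^2}(v(t-2r^2)-v_*)_+(x_0)+v_*-v(x_0,t)+2\kappa r^2.
$$
The other two limits now follow from \eqref{pospart} and \eqref{means}.
\end{proof}

\begin{lemma}\label{lem:vanish}
If $u_0\in X^{\alpha_1}$, then $v(x,t)\to0$ as $(x,t)\to(x_0,T)$ for every $x_0\in S$. Consequently, for each $\eps>0$,
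\begin{equation}\label{good}
\mu+|\nabla v|\leq C_\eps\qquad\text{on the set}\quad\{v\geq\eps,\ t\geq T/4\}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $v_*>0$ at some $x_0\in S$. All balls below are centered at $x_0$. Write $\tau=T-t$ and
$\lambda=h(T)f(v_*)\in(0,C_0]$. We have $w(t)\geq\int_t^Thf(v)\,ds$, with equality at $x_0$. Hence \eqref{leb1} gives,
as $\tau\to0$,
\begin{equation}\label{typeI}
w(x_0,t)=(\lambda+o(1))\tau,\qquad \sup_{r^2\leq\tau^{1+m}}\fint_{B_r}(\lambda\tau-w(t))_+=o(\tau).
\end{equation}
Here, the time interval $(T-r^2,T)$ contributes only $O(r^2)=o(\tau)$.

Fix $\varrho\in\big(\frac12,\frac{1+m}2\big)$, $\eta=\lambda/(4C_0)$ and $\Lambda=(1+\eta)^{\varrho/2}$. We shall choose small
numbers $\eps$, $\tau_0$, $\theta$ in this order, with $\Lambda\eps\leq1$. The constants $C$ do not depend on them. Put
$$
r(t)=\min\big\{\theta\tau^{\varrho},\ \eps\tau^{(1+m)/2}\big\}.
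$$

{\it Step 1.} We claim that
\begin{equation}\label{claim}
w(t)>\lambda\tau/2\quad\text{on }B_{r(t)}\qquad\text{for}\quad0<\tau\leq4\tau_0.
\end{equation}
For $\tau_0\leq\tau\leq4\tau_0$, this follows from \eqref{typeI} and continuity, if $\tau_0$ and then $\theta$ are small.
By considering the first time of failure, it suffices to prove \eqref{claim} at a time $t$ with $\tau<\tau_0$, assuming it
on $[T-4\tau_0,t)$.

Let $r=r(t)$ and $t'=t-\eta\tau$. For $s\in[T-2\tau_0,t']$, consider the cylinder $B_{r(s)}\times(s-r(s)^2,s]$.
There $\mu\leq C(T-s)^{-1-m}$, so that $r(s)^2|v_t-\Delta v|\leq C\eps^2$. By \eqref{leb1}, the mean of $|v-v_*|$ over this
cylinder is at most $\eps$ if $\tau_0$ is small. Moreover,
$$
r(s)\geq\Big(\frac{T-s}{\tau}\Big)^{\varrho}r\geq\Lambda^2r.
$$
Thus \eqref{grad} with $\vartheta=1/\Lambda$ gives $|\nabla v(s)|\leq C\eps/r(s)$ on $B_{\Lambda r}$. Since $2\varrho>1$, we obtain
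$$
E(t')\leq\|E(T-2\tau_0)\|_\infty+C\eps^2\tau r^{-2}\leq C\eps^2\tau r^{-2}\qquad\text{on }B_{\Lambda r}.
$$
The last inequality holds for small $\theta$, because $\tau r^{-2}\geq\theta^{-2}$. On the same ball,
$1+U(t')\leq C\tau^{-m}\leq C\eps^2\tau r^{-2}$.

Next, let $\tilde w_0=r^{-2}\int_0^{r^2}P_\sigma w_0\,d\sigma$. Then $r^2\Delta\tilde w_0=P_{r^2}w_0-w_0$, and therefore
$$
|\tilde w_0-w_0|+r^2|\Delta\tilde w_0|\leq Cr^{\alpha_1}\leq C\eps^{\alpha_1}\tau.
$$
By \eqref{crude}, the function $\tilde w=\tilde w_0-F(t')$ satisfies
\begin{equation}\label{tildew}
|\tilde w-w(t')|\leq C\eps^{\alpha_1}\tau,\qquad r^2\Delta\tilde w\leq C\eps^{\alpha_1}\tau\qquad\text{in }B_{\Lambda r}.
\end{equation}
Apply \eqref{locmax} to $\lambda\tau-\tilde w$, using \eqref{typeI} and $w(t')\geq w(t)$. For small $\tau_0$, we find
$\tilde w\geq(\lambda-C\eps^{\alpha_1})\tau$ on $B_r$. Hence, on this ball,
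$$
w(t)\geq w(t')-C_0\eta\tau\geq\big(3\lambda/4-C\eps^{\alpha_1}\big)\tau>\lambda\tau/2,
$$
if $\eps$ is small. This proves \eqref{claim}, and also \eqref{tildew} for all $\tau<\tau_0$.

{\it Step 2.} Keep the parameters fixed and let $\tau\to0$. Eventually $r=\eps\tau^{(1+m)/2}$ and $2r^2\leq\eta\tau$.
We apply \eqref{harnack} to the nonnegative function $\tilde w+C\eps^{\alpha_1}\tau$, whose value at $x_0$ is at most $C\tau$.
It follows that $w(t')\leq C\tau$ on a subset of $B_r$ of measure at least $cr^n$. For each $s\in[t-2r^2,t-r^2]$, we have
$w(s)\leq C\tau$ on this set and, by \eqref{leb1}, $v(s)\geq v_*/2$ on at least half of it. Therefore
$$
\int_{t-2r^2}^{t-r^2}\fint_{B_r}\mu\geq cr^2\tau^{-1-m}=c\eps^2,
$$
which contradicts \eqref{leb2}. Hence $v_*=0$.

Finally, the closure of the set in \eqref{good} is compact and does not meet $S\times\{T\}$. This gives the bound in \eqref{good}.
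\end{proof}

If $q=1$, the function $f$ may be concave near zero, and we still have to control $E$. We do this by a local form of the
interpolation inequality $\|\nabla z\|_2^2\leq\|z\|_\infty\|\Delta z\|_1$. For $H\geq0$, define the Morrey norm
$$
[H]=\sup_{x\in\bOmega,\ 0<r\leq1}r^{2-\alpha_1}\fint_{B_r(x)}H.
$$

\begin{lemma}\label{lem:morrey}
Let $t\leq T$, and let $z$ solve $z_s-\Delta z=\phi\in L^\infty$ in $\Omega\times(0,t)$ with the Neumann condition and with $z(0)=0$.
Suppose that $|z|\leq\eps$ and $\int_0^t|\phi|\,ds\leq H+D$, where $H=H(x)\geq0$ and $D\geq0$ is a constant. Then, for all $x$ and $0<r\leq1$,
$$
\int_0^t\fint_{B_r(x)}|\nabla z|^2\leq C\eps\Big([H]r^{\alpha_1-2}+D\log^2\frac2r\Big),
$$
where $C$ depends only on $\Omega$, $p$ and $T$.
\end{lemma}

\begin{proof}
Extend $z$ and $\phi$ by zero to negative times, and put $z_\sigma(s)=P_\sigma z(s-\sigma)$. Then
$(z-z_\sigma)(s)=\int_0^\sigma P_{\sigma'}\phi(s-\sigma')\,d\sigma'$ and $|z-z_\sigma|\leq2\eps$.
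For $\sigma\leq T+1$ we have $P_\sigma H\leq C[H]\sigma^{\alpha_1/2-1}$. So, at every point of $\Omega$,
\begin{equation}\label{L2}
\int_0^t|z-z_\sigma|^2\,ds\leq C\eps\big([H]\sigma^{\alpha_1/2}+D\sigma\big).
\end{equation}
Since $(z_\sigma-z_{2\sigma})(s)=P_\sigma(z-z_\sigma)(s-\sigma)$, the gradient bound in \eqref{kernel} and the Minkowski
inequality give
$$
\Big(\int_0^t|\nabla(z_\sigma-z_{2\sigma})|^2ds\Big)^{1/2}\leq C\eps^{1/2}\big([H]\sigma^{\alpha_1/2-1}+D\big)^{1/2}.
$$
We sum over $\sigma=2^jr^2<T$ with $j\geq0$, noting that $z_\sigma=0$ for $\sigma\geq T$. As $\alpha_1<2$, this proves the
required bound for $z_{r^2}$.

The remainder $y=z-z_{r^2}$ solves $y_s-\Delta y=\phi(s)-P_{r^2}\phi(s-r^2)$ with $y(0)=0$. Testing this equation with $y$ times the
square of a spatial cutoff function, we get
$$
\int_0^t\fint_{B_r(x)}|\nabla y|^2\leq C\int_0^t\fint_{B_{2r}(x)}\big(r^{-2}y^2+\eps|\phi|+\eps P_{r^2}|\phi|\big).
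$$
By \eqref{L2}, the right-hand side is at most $C\eps([H]r^{\alpha_1-2}+D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Write $\alpha=\alpha_*$, fix $x_0\in S$, and let $B_r=B_r(x_0)$. We first observe that the estimate
\begin{equation}\label{mass}
P_{r^2}w(T)(x_0)\leq Cr^{n/m}\qquad\text{for all small }r
\end{equation}
is impossible. Indeed, it implies that $w(T)\leq Cr^{n/m}$ on half of $B_r$. Then $\int_{B_r}U(T)\geq c$ for all small $r$,
contrary to \eqref{L1}.

{\it Case 1: $np\leq2$.} Here $n=1$ and $\alpha=1/m\leq1$. By \eqref{crude} and \eqref{L1}, we have $\Delta F(t)\geq-\phi$ for all $t<T$,
with a fixed nonnegative $\phi\in L^1(\Omega)$. Since $\|P_\sigma\phi\|_\infty\leq C\sigma^{-1/2}$, inequality \eqref{submean} gives
$P_{r^2}w(T)(x_0)\leq C(r^\alpha+r)$. This is \eqref{mass}.

In the remaining cases $np>2$. Then $\alpha\geq\alpha_1$, so Lemma \ref{lem:vanish} applies.

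{\it Case 2: $np>2$ and $q>1$.} Now $f'$ and $f''$ are nonnegative near zero. Thus, by \eqref{good}, the integrand in
\eqref{basic} is bounded from below for $s\geq T/4$. Since $U(T/4)$ and $E(T/4)$ are bounded, we obtain
\begin{equation}\label{subharm}
\Delta\big(F(t_2)-F(t_1)\big)\geq-C\qquad\text{for}\quad0\leq t_1\leq t_2\leq T.
\end{equation}
As $w_0\in X^\alpha$ and $\alpha\leq2$, it follows from \eqref{submean} that
\begin{equation}\label{growth}
P_{r^2}w(t)(x_0)\leq w(x_0,t)+Cr^\alpha\qquad\text{for}\quad t\leq T,\ r\leq1.
\end{equation}
If $\alpha=n/m$, we arrive at \eqref{mass} again. So we may assume that $2/\alpha=m+1/q$.

For $t<T$ close to $T$, put
$$
\delta=w(x_0,t),\qquad r=(c_0\delta)^{1/\alpha},\qquad Y=F(T)-F(t)=w(t)-w(T).
$$
Then $0\leq Y\leq w(t)$, $Y(x_0)=\delta$ and $r^2\leq c_0\delta$. By \eqref{growth} and \eqref{means}, the mean of $w(t)$ over $B_{2r}$
is at most $C\delta$. If $c_0$ is fixed small enough, then \eqref{subharm} and two applications of \eqref{locmax} yield
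$$
\fint_{B_r}Y\geq c\delta,\qquad\sup_{B_r}Y\leq C\delta.
$$
Hence $Y\geq c\delta$ on a subset of $B_r$ of measure at least $cr^n$. By the Chebyshev inequality, $w(t)\leq C\delta$ on half of this
subset. There,
$$
e^{aT}\int_t^T\mu\,ds\geq w(T)^{-m}-w(t)^{-m}\geq mYw(t)^{-1-m}\geq c\delta^{-m}.
$$

We show that diffusion cannot supply this much mass. Apply the operator $\int_0^{r^2}P_\sigma\,d\sigma$ to the inequality
$\mu\leq\Delta v-v_t+\kappa$, evaluate at $x_0$, and integrate over $(t,T)$. Using \eqref{means}, the H\"older inequality and
$v^q\leq Chf(v)$, we find
\begin{align*}
cr^2\delta^{-m}&\leq\int_t^TP_{r^2}v(s)(x_0)\,ds+Cr^2\\
&\leq C(T-t)^{1-1/q}\big(P_{r^2}Y(x_0)\big)^{1/q}+Cr^2.
\end{align*}
Here $P_{r^2}Y(x_0)\leq C\delta$ by \eqref{growth}, and $r^2\delta^{-m}=c_0^{2/\alpha}\delta^{1/q}$. Therefore
$c\leq(T-t)^{1-1/q}+\delta^m$, which fails as $t\uparrow T$.

{\it Case 3: $np>2$ and $q=1$.} Here $\alpha=\alpha_1$, so $2-\alpha m=\alpha$, and $w_0\in X_0^\alpha$.
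Since $f'(0)>0$, estimate \eqref{good} gives $f'(v)\mu\geq c\mu-C$. Thus, by \eqref{basic},
\begin{equation}\label{coercive}
\Delta F(t)\geq cU(t)-C\big(1+E(t)\big).
\end{equation}
Let $N(t)=[U(t)]$, which is finite for $t<T$. Given $\eps>0$, choose a smooth function $\Xi$ with $\Xi(\xi)=\xi$ on $[0,\eps]$,
$0\leq\Xi\leq2\eps$ and $0\leq\Xi'\leq1$. Choose also a smooth function $\chi(t)\in[0,1]$, equal to $0$ for $t\leq T/4$ and to $1$ for $t\geq T/2$.
By \eqref{good}, the function $z=\chi\,\Xi(v)$ satisfies
$$
|z_t-\Delta z|\leq\mu+C_\eps,\qquad E(t)\leq C_\eps+\int_0^t|\nabla z|^2\,ds.
$$
Lemma \ref{lem:morrey} with $H=U(t)$, together with \eqref{means}, gives
$$
\int_0^{r^2}P_\sigma E(t)\,d\sigma\leq C\eps N(t)r^\alpha+C_\eps r^2\log^2\frac2r.
$$
We combine this with \eqref{coercive}, \eqref{submean} and \eqref{means}. For all $x\in\bOmega$, $t<T$ and $r\leq1$, we obtain
\begin{equation}\label{key}
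\fint_{B_{2r}(x)}\big(w(t)+r^2U(t)\big)\leq Cw(x,t)+\big(C\eps N(t)+\omega_\eps(r)\big)r^\alpha.
\end{equation}
The constant $C$ is independent of $\eps$, and the function
$$
\omega_\eps(r)=Cr^{-\alpha}\|P_{r^2}w_0-w_0\|_\infty+C_\eps r^{2-\alpha}\log^2\frac2r
$$
is bounded and tends to zero as $r\to0$.

Consider any ball $B_r(y)$ with $r\leq1$. If $w(t)\geq r^\alpha$ on this ball, then $r^{2-\alpha}U(t)\leq1$ there, by \eqref{wU}.
Otherwise, we use \eqref{key} at a point $x\in B_r(y)$ with $w(x,t)<r^\alpha$. Together, the two possibilities give
$N(t)\leq C\eps N(t)+C_\eps$. Taking one small value of $\eps$, we conclude that $N_*=\sup_{t<T}N(t)<\infty$.

Finally, \eqref{wU} shows that $w+r^2U\geq r^\alpha$ everywhere. We put $x=x_0$ in \eqref{key} and let $t\uparrow T$ and then $r\to0$.
The result is $1\leq C\eps N_*$ for every $\eps>0$, a contradiction.
\end{proof}

\section{Blowup in a finite time up to the critical regularity}\label{sec:blowup}

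We place the origin at an arbitrary point of $\Omega$. The parameters fall into exactly one of three cases:
\begin{itemize}
\item[(A)] $q>1$, and $n\geq2$ or $q<p-1$; here $\alpha_*=2/(m+1/q)$;
\item[(B)] $n=1$ and $q\geq p-1$; here $\alpha_*=p-1$;
\item[(C)] $q=1$ and $np>2$; here $\alpha_*=\alpha_1>(2-n)_+$.
\end{itemize}
We take $\alpha<\alpha_*$ in cases (A) and (B), and $\alpha=\alpha_*$ in case (C). Define
\begin{equation}\label{exponents}
k=\alpha(1+m),\qquad
\gamma=\begin{cases}(k-2)/(q-1)&\text{in (A)},\\ (k-1)/q&\text{in (B)},\\
\big(\alpha+(2-n)_+\big)/2&\text{in (C)},\end{cases}
\qquad\beta=\alpha-q\gamma.
\end{equation}
In cases (A) and (B), we have $\beta\downarrow0$ and $\gamma\uparrow\alpha_*/q$ as $\alpha\uparrow\alpha_*$. Thus, for all
$\alpha$ close enough to $\alpha_*$,
\begin{equation}\label{close}
0<\beta<\gamma,\qquad(2-n)_+<\gamma<2\ \text{ in (A)},\qquad\gamma<1\ \text{ in (B)}.
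\end{equation}
In case (C), we have $k=2$, $\beta>0$ and $\gamma>(2-n)_+$.

\begin{theorem}\label{thm:blowup}
In cases {\rm (A)} and {\rm (B)}, let $\alpha<\alpha_*$ satisfy \eqref{close}. In case {\rm (C)}, let $\alpha=\alpha_*$.
Then problem \eqref{eq1}--\eqref{ini} has a positive solution which blows up at a finite time $T$, at the origin only.
Near the origin, $u(x,T)$ is a constant multiple of $|x|^{-\alpha/(p-1)}$. Moreover:
\begin{itemize}
\item[(i)] In cases {\rm (A)} and {\rm (B)}, we have $u_0,v_0\in C^s(\bOmega)$ for every $s<\alpha$. Both functions are smooth away from the
origin and satisfy the Neumann condition. With $\rho=(|x|^2+(T-t)^{2/\beta})^{1/2}$,
\begin{equation}\label{rates}
c\rho^{-\frac{\alpha}{p-1}}\leq u\leq C\rho^{-\frac{\alpha}{p-1}},\qquad v\leq C\rho^\gamma
\qquad\text{in}\quad\bOmega\times[0,T).
\end{equation}
\item[(ii)] In case {\rm (C)}, we have $u_0\in X^{\alpha_*}$, and $v_0$ is constant.
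\end{itemize}
\end{theorem}

We look for $u$ in the form $e^{-at}w^{-m}$, with $w(\cdot,T)$ prescribed. Given a continuous function $w>0$ on
$\bOmega\times[0,T)$, where $T\leq1$, and a constant $v_0\in(0,1]$, let $v=v[w]$ be the strong solution of
\begin{equation}\label{aux}
v_t-\Delta v+bv+e^{-pat}w^{-1-m}f(v)=\kappa,\qquad\partial_\nu v=0,\qquad v(0)=v_0.
\end{equation}
Since $0<v\leq\max\{1,\kappa/b\}$, there are constants $c_f,C_f>0$, independent of $w$, $T$ and $v_0$, such that
$$
c_fv^q\leq e^{-pat}f(v)\leq C_fv^q.
$$
Hence $v$ can be compared with sub- and supersolutions of equations with a pure power absorption. For $0<L\leq1/T$, put
$$
\ell=\ell_L(t)=\big(L(T-t)\big)^{1/\beta}\leq1,\qquad\rho=\rho_L(x,t)=(|x|^2+\ell^2)^{1/2}.
$$
Fix $\zeta\in C_c^\infty(\Omega)$ with $0\leq\zeta\leq1$ and $\zeta=1$ near the origin.

In case (B), we use one more function. Let $\psi''(y)=(1+y^2)^{-k/2}$ with $\psi(0)=\psi'(0)=0$, and put $\Theta=\ell\psi(x/\ell)$.
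Since $k=1+q\gamma\geq1+\gamma$, the function $\psi'$ is bounded and $y\psi''(y)\leq y^{-\gamma}$ for $y>0$. Therefore
\begin{equation}\label{Theta}
\begin{gathered}
0\leq\Theta\leq C|x|,\qquad|\Theta_x|\leq C,\qquad\Theta_{xx}=\ell^{q\gamma}\rho^{-k},\\
0\geq\partial_\ell\Theta=-\int_0^{|x|/\ell}y\psi''(y)\,dy\geq-C\ell^{\gamma-1}.
\end{gathered}
\end{equation}

The next two lemmas bound $v[w]$ from below and from above. It is essential that the constants in these bounds do not depend on $L$.

\begin{lemma}\label{lem:lower}
There are $K>0$, independent of $L,T,v_0$, and $c_1>0$, independent of $L,T$, such that $w\geq K\rho_L^\alpha$ implies
$v[w]\geq c_1\zeta\ell_L^\gamma$. In case {\rm (A)}, it implies $v[w]\geq c_1\zeta\rho_L^\gamma$.
\end{lemma}

\begin{proof}
We first find a function $\Psi=\Psi(x,\ell)$ such that
\begin{equation}\label{Psi}
\ell^\gamma\leq\Psi\leq C,\qquad\partial_\ell\Psi\geq0,\qquad\Delta\Psi\geq c\rho^{-k}\Psi^q,
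\end{equation}
and such that $\nabla\Psi$ is bounded outside each neighborhood of the origin, uniformly in $\ell\leq1$. Note that
\begin{equation}\label{Laplace}
\Delta\rho^\theta=\theta\rho^{\theta-4}\big(n\ell^2+(n+\theta-2)|x|^2\big)\geq c\rho^{\theta-2}
\qquad\text{if}\quad\theta>(2-n)_+.
\end{equation}
In cases (A) and (C), we have $q\gamma-k=\gamma-2$, and we take $\Psi=\rho^\gamma$.

In case (B), we have $k<p\leq q+1$, so $2+q-k>1$. We take
$$
\Psi=M\ell^\gamma+\Theta+\rho^{2+q-k}.
$$
By \eqref{Theta}, $\partial_\ell\Psi\geq0$ for a large constant $M\geq1$. Moreover, $\Psi\leq C(\ell^\gamma+\rho)$ and
$\Psi_{xx}\geq c\rho^{-k}(\ell^{q\gamma}+\rho^q)$, which gives \eqref{Psi}.

Now let $\underline v=c_1\zeta\Psi$ with $c_1\leq1$. Since $\ell$ decreases in time,
$$
\underline v_t-\Delta\underline v+b\underline v+C_fw^{-1-m}\underline v^q
\leq c_1\zeta\big(-\Delta\Psi+C_fK^{-1-m}\rho^{-k}\Psi^q\big)+Cc_1.
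$$
For large $K$, the expression in parentheses is nonpositive. For small $c_1$, we have $Cc_1\leq\kappa$ and $\underline v\leq v_0$.
The comparison principle gives $v[w]\geq\underline v$.
\end{proof}

\begin{lemma}\label{lem:upper}
Consider case {\rm (A)} or {\rm (B)}. For each $K'>0$ there is $C_1>0$ with the following property. For every $L>0$, one can
choose $T\leq\min\{1,1/L\}$ and $v_0\in(0,1]$ so that $w\leq K'\rho_L^\alpha$ implies $v[w]\leq C_1\rho_L^\gamma$.
\end{lemma}

\begin{proof}
Let $c_2=c_f(K')^{-1-m}$. It suffices to find a function $\bar v$ with $0<\bar v\leq C_1\rho^\gamma$, $\partial_\nu\bar v\geq0$ and
$$
\mathcal L\bar v:=\bar v_t-\Delta\bar v+c_2\rho^{-k}\bar v^q\geq\kappa,
$$
and then to take $v_0\leq\min\bar v(\cdot,0)$. We shall use that $\ell'=-(L/\beta)\ell^{1-\beta}$.

In case (A), choose $T$ so small that $\ell|\ell'|\leq1$, which is possible because $\beta<2$. Let
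$\bar v=M(\zeta\rho^\gamma+1-\zeta)$. This function is comparable to $M\rho^\gamma$, and
$|\bar v_t|+|\Delta\bar v|\leq CM\rho^{\gamma-2}$. Since $\gamma<2$,
$$
\mathcal L\bar v\geq(cM^q-CM)\rho^{\gamma-2}\geq\kappa
$$
for a large $M$ independent of $L$.

In case (B), the domain is an interval. We have $|\Theta_x|\geq\psi'(|x|)\geq2\eta|x|$ on $\bOmega$, with some $\eta>0$.
So $\Theta-\eta x^2$ is nonnegative and has a nonnegative outer derivative. Let
$$
\bar v=M_1\ell^\gamma+M_2(\Theta-\eta x^2),\qquad\text{where}\quad2\eta M_2=\kappa+1,\quad c_2M_1^q=M_2.
$$
As $\gamma<1$, we have $\bar v\leq C_1\rho^\gamma$ with $C_1$ independent of $L$. By \eqref{Theta} and $\gamma>\beta$,
$$
\bar v_t\geq-M_1(\gamma L/\beta)\ell^{\gamma-\beta}\geq-1
$$
for small $T$. Hence $\mathcal L\bar v\geq-1+2\eta M_2+(c_2M_1^q-M_2)\ell^{q\gamma}\rho^{-k}=\kappa$.
\end{proof}

We now fix the final profile. Let $K_0=2^\alpha K$, with $K$ from Lemma \ref{lem:lower}. Choose a function $w_T$, smooth on
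$\bOmega\setminus\{0\}$, which equals $K_0|x|^\alpha$ near the origin, is constant near $\partial\Omega$, and satisfies
$$
K_0|x|^\alpha\leq w_T\leq K_1|x|^\alpha\quad\text{in }\bOmega,\qquad w_T\geq K_0\quad\text{where }\zeta\neq1,
$$
with some constant $K_1$.

\begin{lemma}\label{lem:fixed}
There exist $T>0$, $v_0>0$ and $w\in C(\bOmega\times[0,T])$ such that $w\geq c\rho_1^\alpha$ and, with $v=v[w]$,
\begin{equation}\label{backward}
w(x,t)=w_T(x)+\int_t^Th(t')f(v(x,t'))\,dt'.
\end{equation}
In cases {\rm (A)} and {\rm (B)}, also $w\leq C\rho_1^\alpha$ and $v\leq C\rho_1^\gamma$. In case {\rm (A)}, moreover, $v\geq c\zeta\rho_1^\gamma$.
\end{lemma}

\begin{proof}
Denote the right-hand side of \eqref{backward} by $\mathcal Tw$. In cases (A) and (B), let $K'=2K_1$ and take $C_1$ from
Lemma \ref{lem:upper}. Note that $T-t\leq\rho_L^\beta/L$ and that $\rho_L$ decreases in time. So, for $T$ and $v_0$ as in that lemma,
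$w\leq K'\rho_L^\alpha$ implies
$$
\mathcal Tw\leq K_1|x|^\alpha+CC_1^q(T-t)\rho_L^{q\gamma}\leq\big(K_1+CC_1^q/L\big)\rho_L^\alpha.
$$
Fix $L=L_+$ so large that $CC_1^q/L_+\leq K_1$, and then fix the corresponding $T$ and $v_0$. In case (C), take $L_+=T=v_0=1$.

If $w\geq K\rho_L^\alpha$, then at the points where $\zeta=1$, Lemma \ref{lem:lower} gives
$$
\int_t^Thf(v)\,dt'\geq cc_1^q\int_t^T\ell_L^{q\gamma}\,dt'=\frac{cc_1^q\beta}{\alpha L}\,\ell_L^\alpha(t).
$$
Fix $L=L_-\leq L_+$ so small that the last coefficient is at least $K_0$. By the choice of $w_T$, we then have
$\mathcal Tw\geq K_0\max\{|x|,\ell_{L_-}\}^\alpha\geq K\rho_{L_-}^\alpha$ on all of $\bOmega$.

Thus $\mathcal T$ maps the nonempty, closed and convex set
$$
\mathcal W=\big\{w\in C(\bOmega\times[0,T]):\ K\rho_{L_-}^\alpha\leq w\leq K'\rho_{L_+}^\alpha\big\}
$$
into itself. In case (C), the upper bound is omitted from this definition. For each $T'<T$, the coefficient $w^{-1-m}$ in \eqref{aux} is bounded on
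$\bOmega\times[0,T']$, uniformly in $w\in\mathcal W$. On this cylinder, the functions $v[w]$ are therefore equicontinuous and depend
continuously on $w$. The interval $(T',T)$ contributes at most $C(T-T')$ to $\mathcal Tw$. Hence $\mathcal T$ is continuous and has a
relatively compact range, and the Schauder theorem provides a fixed point. The stated bounds follow because $\rho_{L_\pm}$ are comparable to $\rho_1$.
\end{proof}

It remains to determine the regularity of this solution before time $T$. From now on, $\rho=\rho_1$ and $\ell=\ell_1$.

\begin{lemma}\label{lem:reg}
In cases {\rm (A)} and {\rm (B)}, we have $w(t),v(t)\in C^s(\bOmega)$ for all $0<t<T$ and $s<\alpha$.
These functions are smooth away from the origin and satisfy the Neumann condition.
\end{lemma}

\begin{proof}
On $(\bOmega\setminus\{0\})\times(0,T]$, the function $w$ is positive. So $v$ is locally H\"older continuous there, and it is positive by the strong
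maximum principle. By \eqref{backward}, $w$ inherits every parabolic H\"older regularity of $v$ on this set. Repeated use of the Schauder
estimates shows that both functions are smooth there. The equality $\partial_\nu w=0$ also follows from \eqref{backward}.

Near the origin, we use scaled norms. Write $\phi=O_s(\rho^\theta)$ if, for each $t_0>0$, the functions
$$
y\mapsto\rho(x,t)^{-\theta}\,\phi\big(x+\rho(x,t)y,\,t\big)
$$
are bounded in $C^s(\{|y|\leq\eps_0\})$, uniformly for $|x|\leq\eps_0$ and $t_0\leq t<T$. Here $\eps_0>0$ is small. Its value does not
matter, by a covering argument and by the smoothness away from the origin. Lemma \ref{lem:fixed} gives
\begin{equation}\label{induction}
w=O_s(\rho^\alpha),\qquad v=O_s(\rho^\gamma)
\end{equation}
for $s=0$. We show that \eqref{induction} for some $s<\alpha$ implies \eqref{induction} for every $s'\leq s+1$ with $s'<\alpha$.
The lemma then follows after finitely many steps.

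Observe first that, for $s<\alpha$,
\begin{equation}\label{compose}
v=O_s(\rho^\gamma)\qquad\text{implies}\qquad f(v)=O_s(\rho^{q\gamma}).
\end{equation}
In case (A), this holds because $v\geq c\rho^\gamma$ near the origin. In case (B), it holds because $s<p-1\leq q$, so that $\xi^q$ is of
class $C^{\max\{s,1\}}$ up to $\xi=0$.

Assume \eqref{induction}. In both cases $q\gamma-k\geq\gamma-2$ and $\gamma<2$. Since $w\geq c\rho^\alpha$, equation \eqref{aux} gives
$v_t-\Delta v=O_s(\rho^{\gamma-2})$. Because $\beta<2$, the function $\rho$ is comparable to $\rho(x,t)$ on the backward parabolic
cylinder with vertex $(x,t)$ and radius a small multiple of $\rho(x,t)$. We rescale this cylinder to unit size. A bounded solution of the
heat equation with a source in $L^\infty_tC^s_x$ belongs locally to $L^\infty_tC^{s+1}_x$. Hence $v=O_{s+1}(\rho^\gamma)$, and
$f(v)=O_{s'}(\rho^{q\gamma})$ by \eqref{compose}.

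Fix $(x,t)$ and let $R=\rho(x,t)$. For $t<t'<T$, we have $\ell(t')\leq\rho(\cdot,t')\leq2R$ on the ball $B_{\eps_0R}(x)$.
So the $C^{s'}$ norm of $y\mapsto f(v(x+Ry,t'))$ is at most
$$
C\max_{\ell(t')\leq r\leq2R}r^{q\gamma}(R/r)^{s'}\leq C\big(R^{q\gamma}+R^{s'}\ell(t')^{q\gamma-s'}\big).
$$
Since $s'<\alpha=q\gamma+\beta$, the integral of this bound over $(t,T)$ does not exceed
$$
C\big(R^{q\gamma}\ell(t)^\beta+R^{s'}\ell(t)^{\alpha-s'}\big)\leq CR^\alpha.
$$
Also $|x|^\alpha=O_{s'}(\rho^\alpha)$. Thus \eqref{backward} gives $w=O_{s'}(\rho^\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Take $w$ and $v$ from Lemma \ref{lem:fixed} and put $u=e^{-at}w^{-m}$. By \eqref{aux} and \eqref{backward}, the pair $(u,v)$ solves
\eqref{eq1}--\eqref{N} on $[0,T)$. Since $w(T)=w_T$, it blows up at time $T$, at the origin only, and with the stated profile.

In cases (A) and (B), we use the values at time $T/2$ as initial data and shift the time variable. Assertion (i) then follows from
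Lemmas \ref{lem:fixed} and \ref{lem:reg}.

In case (C), we use the notation \eqref{notation}. We have $U\leq w_T^{-m}\leq C|x|^{\alpha_1-2}$ and $2-\alpha_1<n$, so $[U(T)]<\infty$.
Lemma \ref{lem:morrey}, applied to $z=v-v_0$ with $H=U(T)$, shows that $[E(T)]<\infty$. Since $f$ is now smooth up to zero, identity
\eqref{identity} yields $|\Delta F|\leq C(1+U+E)$. Hence
\begin{equation}\label{DF}
\sup_{t<T}\,\big[\,|\Delta F(t)|\,\big]<\infty.
\end{equation}
By \eqref{means}, it follows that $\|P_\sigma F(t)-F(t)\|_\infty\leq C\sigma^{\alpha_1/2}$, uniformly in $t<T$. Thus $F(T)\in X^{\alpha_1}$.
The function $w(0)=w_T+F(T)$ is positive and belongs to $X^{\alpha_1}$, and the same is true of $u_0=w(0)^{-m}$.
\end{proof}

\begin{rem}[Lipschitz data]\label{rem:Lip}
Let $p=2$ and $q=1$, and let $\Omega$ be a ball of dimension $n\geq2$ centered at the origin. The fixed point argument can then be carried out
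among radial functions. Since $\alpha_1=1$, the divergence theorem and \eqref{DF} give
$$
|\nabla F(x,t)|\leq C|x|\fint_{B_{|x|}(0)}|\Delta F(t)|\leq C.
$$
So the initial datum $u_0$ is Lipschitz continuous.
\qed
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\alpha>\alpha_*$, then $X^\alpha\subset X_0^{\alpha_*}$, and all solutions are global by Theorem \ref{thm:global}. The same theorem covers
$\alpha=\alpha_*$ outside case (C). In case (C), Theorem \ref{thm:blowup}(ii) gives blowup for every $\alpha\leq\alpha_*$. In cases (A) and (B) with
$\alpha<\alpha_*$, we apply Theorem \ref{thm:blowup}(i) with an exponent in $(\alpha,\alpha_*)$ close to $\alpha_*$. The resulting data belong to $X^\alpha$.
\end{proof}

\end{document}
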